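\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\sac}{\operatorname{spec}_{\mathrm{ac}}}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Absolutely continuous spectrum and Ricci flow]{The absolutely continuous spectrum under the Ricci flow: classification and optimal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the ways in which the absolutely continuous spectrum of the Laplace--Beltrami operator can evolve under a complete Ricci flow. Its essential supports are, up to null sets, the time sections of an $F_\sigma$ set, and there is no other restriction. Every such family occurs on $\R^m$, $m\ge2$, for a flow which is arbitrarily close to the flat metric and asymptotic to it. For instance, the absolutely continuous spectrum can be $[0,\infty)$ at all rational times and empty at all irrational times. We also show that the $L^1$ condition of G\"uneysu and Thalmaier for spectral stability is optimal when $m\ge3$: a Ricci flow of bounded geometry with curvature in $L^p$ for every $p>1$ can instantly destroy an interval of absolutely continuous spectrum.
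\end{abstract}
\maketitle

\section{Introduction}

Let $H_g\ge0$ be the Laplace--Beltrami operator of a complete Riemannian manifold $(M,g)$. The absolutely continuous part of $H_g$ describes waves that escape to infinity. Two sets are attached to it:
\begin{itemize}
\item the \emph{essential support} $\Sac(H_g)$, which is defined up to Lebesgue null sets and consists of the energies at which a maximal spectral measure has positive density;
\item the \emph{absolutely continuous spectrum} $\sac(H_g)$, the essential closure of $\Sac(H_g)$.
\end{itemize}
Trace class scattering theory shows that these sets agree for two metrics whose difference is integrable in a suitable sense. Criteria of this kind were found by M\"uller and Salomonsen \cite{MS}, by Hempel, Post and Weder \cite{HPW}, and, with no reference to injectivity radii, by G\"uneysu and Thalmaier \cite{GT}. The last authors deduced the following result on the Ricci flow $\partial_tg_t=-2\Ric_{g_t}$, where $\mu_g$ is the volume measure and $\mu_g(x,1)$ the volume of the unit ball around $x$:\smallskip

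\emph{Let $(g_t)_{t\in[0,S]}$ be a complete Ricci flow such that $A(x):=\sup_t|\Ric_{g_t}|(x)$ is bounded and}
\begin{equation}\label{GT}
\int\mu_{g_0}(x,1)^{-1}A(x)\,d\mu_{g_0}(x)<\infty .
\end{equation}
\emph{Then $\sac(H_{g_t})$ does not depend on $t$.}\smallskip

An analogue for Dirac operators is proved in \cite{BG}. Some hypothesis is needed, since the flow expands hyperbolic space and so moves its whole spectrum. But if the curvature tends to zero at infinity, then so does $g_t-g_0$, and the essential spectrum stays fixed. We know of no earlier example in which the absolutely continuous spectrum changes under these circumstances. Two questions arise. What can the Ricci flow do to the absolutely continuous spectrum? And is \eqref{GT} a limitation of the trace class method, or the true threshold?

Theorem \ref{main} answers the first question completely:\smallskip

\emph{A family $(\Sigma_t)_{t\ge0}$ is the family of essential supports along some complete Ricci flow if and only if it is, up to null sets, the family of sections of an $F_\sigma$ subset of the time--energy quadrant. Each such family is realized by an almost flat, asymptotically flat flow on $\R^m$, for any $m\ge2$.}\smallskip

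The $F_\sigma$ condition holds for every continuous path of complete metrics. So the Ricci flow equation, which determines the whole path from its initial point, imposes no constraint of its own. Theorem \ref{sharp} answers the second question:\smallskip

\emph{In dimensions $m\ge3$, the function $A$ in \eqref{GT} cannot be replaced by $A^p$ for any $p>1$, even under bounded geometry.}\smallskip

Both proofs exploit a nonlinear effect. To first order, the flow only damps a corrugation of the metric, and cannot switch a reflection on or off. To second order, it changes the phase of a wave passing through the corrugation. For Theorem \ref{main} we show that differences of such phases approximate arbitrary functions of time. We use them to detune arrays of weak reflectors whose reflections would otherwise cancel. For Theorem \ref{sharp} we build a chain of Mach--Zehnder interferometers, in each of which the flow lengthens one arm.

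Several ideas come from the theory of Schr\"odinger operators. The necessity of the $F_\sigma$ condition is in the spirit of Simon \cite{Si}. The placement of scatterers at sparse distances goes back to Pearson \cite{Pe}; see also \cite{KLS}, and \cite{Re} for scatterers that select energies. Last \cite{La} and Avila \cite{Av} used the sensitivity of periodic and almost periodic structures to slow deformations. Lemma \ref{out} is a variant of an estimate of Last and Simon \cite{LS}. For the recent destruction of absolutely continuous spectrum by decaying potentials on $\R^m$, see \cite{BY}. In these works the perturbation is chosen freely, whereas here one initial metric must produce the prescribed spectrum at every later time.

\section{Main results}

Manifolds are connected and of dimension $m\ge2$, and $n:=m-1$. The Euclidean metric is $g_E$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. For $F\subset[0,\infty)\times(0,\infty)$ we put $F_t=\{E:(t,E)\in F\}$. An $F_\sigma$ set is a countable union of closed sets.

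\begin{Theorem}\label{main}
For a family $(\Sigma_t)_{t\ge0}$ of Borel subsets of $(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a Ricci flow $(g_t)_{t\ge0}$ of complete metrics on an $m$-manifold with $\Sac(H_{g_t})=\Sigma_t$ for every $t$.
\item[(ii)] There is an $F_\sigma$ set $F\subset[0,\infty)\times(0,\infty)$ such that, for every $t$, the sets $F_t$ and $\Sigma_t$ differ by a null set.
\item[(iii)] For every $\eps>0$ there is a Ricci flow $(g_t)_{t\ge0}$ on $\R^m$ such that, for every $t$,
\begin{itemize}
\item $g_t$ is isometric to a rotationally symmetric metric $g_E+h_t$, where $|h_t|\le\eps$, and $h_t$ and all its derivatives tend to zero at infinity, locally uniformly in $t$;
\item the absolutely continuous part of $H_{g_t}$ is unitarily equivalent to the restriction of $H_{g_E}$ to its spectral subspace for $\Sigma_t$.
\end{itemize}
\end{enumerate}
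In {\rm(iii)} one can take $g_0=dr^2+r^2e^{2\phi(r)}g_{S^n}$ with $\phi\in W^{j,p}(0,\infty)$ for all $j$ and all $p>2$.
\end{Theorem}

\begin{Remark}
The flows in (iii) have spectrum $[0,\infty)$ at all times. The exponent $p=2$ cannot be reached in general: if $\phi\in W^{2,2}$, the radial part of $H_{g_0}$ is a Schr\"odinger operator whose potential is square integrable at infinity, so $\Sigma_0$ has full measure by \cite{DK}.
\end{Remark}

\begin{Corollary}\label{times}
A set $D\subset[0,\infty)$ equals $\{t:\sac(H_{g_t})\neq\emptyset\}$ for some complete Ricci flow $(g_t)_{t\ge0}$ if and only if it is an $F_\sigma$ set. In that case one can arrange that $\sac(H_{g_t})=[0,\infty)$ for all $t\in D$.
\end{Corollary}

\begin{proof}
If $D$ is $F_\sigma$, apply Theorem \ref{main} to $F=D\times(0,\infty)$. Conversely, write the set $F$ from (ii) as a union of compact sets $F^j$. The function $t\mapsto|F^j_t|$ is upper semicontinuous, and $D=\bigcup_{i,j}\{t:|F^j_t|\ge1/i\}$.
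\end{proof}

Thus a Ricci flow can have absolutely continuous spectrum exactly at the rational times, but not exactly at the irrational times. It can also keep this spectrum until $t=1$ and then lose it for ever.

\begin{Theorem}\label{sharp}
Let $m\ge3$. There is a complete Ricci flow $(g_t)_{t\in[0,S]}$ on an $m$-manifold, with bounded curvature and with injectivity radius bounded from below, such that
\[
\int\sup_t|\Rm_{g_t}|^p\,d\mu_{g_0}<\infty\quad\text{for every }p>1,
\]
and $\sac(H_{g_0})=[0,\infty)$, whereas $\sac(H_{g_t})\cap[0,1)=\emptyset$ for every $t\in(0,S]$.
\end{Theorem}

Here $\mu_{g_0}(x,1)$ is bounded above and below, so \eqref{GT} is implied by the case $p=1$. By scaling, $[0,1)$ can be replaced by any interval $[0,E)$. The manifold has infinite topological type, and we do not know whether the theorem holds for $m=2$.\smallskip

The main ingredient of Theorem \ref{main} concerns metrics depending on one variable. We work with the Ricci--DeTurck flow $g=g_E+h$ on $\R^m$,
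\begin{equation}\label{DT}
\partial_th=g^{ab}\partial_a\partial_bh+g^{-1}*g^{-1}*\partial h*\partial h .
\end{equation}
This is $\partial_tg=-2\Ric+\mathcal L_Xg$ with $X=g^{-1}*g^{-1}*\partial h$, so pulling back by diffeomorphisms gives a Ricci flow. We use the following standard facts \cite{Shi,SSS,KL}. There is $\eps_0>0$ such that every $h_0\in C^\infty_b$ with $|h_0|\le\eps_0$ gives rise to a unique solution on $[0,\infty)$ whose derivatives are bounded on bounded time intervals. The bounds depend only on those for $h_0$. Moreover $|h|^2$ is a subsolution of $\partial_t-g^{ab}\partial_a\partial_b$, so $\sup|h_t|\le\sup|h_0|$. By uniqueness, Euclidean symmetries of $h_0$ are preserved. For initial data ranging over a bounded subset of $C_b^\infty$ one obtains:
\begin{enumerate}
\item[(D1)] If the initial data converge in $C^\infty_{\rm loc}$, so do the solutions.
\item[(D2)] Let $w>0$ be bounded with $|\partial w|+|\partial^2w|\le Cw$, and let $|\partial^ih_0|\le C_iw$ for all $i$. Then $|\partial^ih_t|\le C_i'w$ for $t\le T$, with constants that depend on $w$ only through $C$ and the $C_i$.
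\end{enumerate}
Indeed, (D1) follows from Arzel\`a--Ascoli and uniqueness. For (D2), compare $|h|^2$ with a multiple of $e^{C't}w^2$, and then apply local Schauder estimates to \eqref{DT}, read as a homogeneous linear system.

A \emph{profile} is a real Schwartz function $\phi$ on $\R$ with $\sup|\phi|<\eps_1$, where $\eps_1>0$ is fixed so that $\sqrt n\,(e^{2\eps_1}-1)\le\eps_0$. The solution starting from $dx^2+e^{2\phi(x)}|dy|^2$ on $\R\times\R^n$ has the form $a^2dx^2+b^2|dy|^2$, with $a=a(x,t)$ and $b=b(x,t)$. By (D2), $a-1$ and $b-1$ are $O(\langle x\rangle^{-2})$. For $k>0$ and a function $u(x)$, the equation $\Delta u+k^2u=0$ reads
\begin{equation}\label{sys}
u'=kab^{-n}v,\qquad v'=-kab^nu .
\end{equation}
For real solutions, $e^{-ikx}(u-iv)$ has limits $Z_\pm$ at $\pm\infty$, and
\[
Z_+=M_\phi Z_-:=\alpha_\phi Z_-+\beta_\phi\overline{Z_-},\qquad|\alpha_\phi|^2-|\beta_\phi|^2=1 .
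\]
The coefficients are continuous in $(t,k)$. We call $\gamma_\phi:=\beta_\phi/\alpha_\phi$ the reflection coefficient. For $T\ge2$ put $\cR_T=[0,T]\times[1/T,T]$. The next result says that the total reflection can be switched on and off at will in the $(t,k)$ plane.

\begin{Theorem}\label{switch}
Let $K\subset U\subset\cR_T$, with $K$ compact and $U$ relatively open. Let $0<\delta<1$, $p>2$ and $j\ge1$. There are finitely many profiles $\phi_i$ with $\sum_i\|\phi_i\|_{W^{j,p}}^p\le\delta$ and $|\gamma_{\phi_i}|\le1/2$ on $\cR_T$ such that $\Gamma:=\sum_i|\gamma_{\phi_i}|^2$ has the following property. For every $t\le T$, and all $k\in[1/T,T]$ outside a set of measure at most $\delta$ depending on $t$,
\[
\Gamma(t,k)\ge1/\delta\ \text{ if }(t,k)\in K,\qquad\Gamma(t,k)\le\delta\ \text{ if }(t,k)\notin U .
\]
\end{Theorem}

\section{Proof of Theorem \ref{switch}}

Translating a profile by $x_0$ replaces $M_\phi$ by
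\[
M_\phi^{x_0}Z=\alpha_\phi Z+e^{-2ikx_0}\beta_\phi\overline Z .
\]

\begin{Lemma}\label{super}
Let $\phi_1,\dots,\phi_N$ be profiles and $\phi=\sum_i\phi_i(\cdot-x_i)$. As $\min_i(x_{i+1}-x_i)\to\infty$, one has $M_\phi-M_{\phi_N}^{x_N}\cdots M_{\phi_1}^{x_1}\to0$ uniformly on $\cR_T$.
\end{Lemma}

\begin{proof}
Cut the line at the midpoints between the $x_i$. Apply (D2) with $w=\sum_i\langle x-x_i\rangle^{-2}$. On the $i$-th interval this gives $|a-1|+|b-1|\le C\langle x-x_i\rangle^{-2}$. By (D1), after translation by $x_i$ the coefficients converge locally to those belonging to $\phi_i$. Hence the difference tends to zero in $L^1$ of that interval, uniformly in $t\le T$. In the variable $e^{-ikx}(u-iv)$, the system \eqref{sys} has coefficients $O(|a-1|+|b-1|)$. Gronwall's lemma on each interval proves the claim.
\end{proof}

We write $\hat\phi(\xi)=\int\phi(x)e^{-i\xi x}dx$.

\begin{Lemma}\label{exp}
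Let $\phi$ be a real Schwartz function. As $\eps\to0$, uniformly on $\cR_T$,
\begin{equation}\label{first}
\alpha_{\eps\phi}=1+O(\eps^2),\qquad\beta_{\eps\phi}=\eps\,ink\,e^{-4k^2t}\hat\phi(2k)+O(\eps^3).
\end{equation}
If $\hat\phi=0$ on $[-3T,3T]$, then $M_{\eps\phi}$ is multiplication by $e^{i\eps^2\theta_\phi}$ up to $O(\eps^3)$, where
\begin{equation}\label{theta}
\theta_\phi(t,k)=\frac{nk}{4\pi}\int|\hat\phi(\xi)|^2\Big(1+e^{-2t\xi^2}\,\frac{(n-1)\xi^2+4k^2}{\xi^2-4k^2}\Big)d\xi .
\end{equation}
\end{Lemma}

\begin{proof}
By (D2), $a-1$, $b-1$ and all their derivatives are $O(\eps\langle x\rangle^{-2})$. Introduce the arclength $s=x+\int_{-\infty}^x(a-1)$, and put $\varphi=\log b$ and $\ell(t)=\int_\R(a-1)\,dx$. Write the DeTurck field as $X\partial_s$. The formulas for the Ricci curvature of a warped product give, at fixed $x$,
\[
\partial_t\log a=n(\varphi_{ss}+\varphi_s^2)+X_s,\qquad\partial_t\varphi=\varphi_{ss}+n\varphi_s^2+X\varphi_s .
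\]
Thus $\partial_ts=n\varphi_s+X+n\int_{-\infty}^s\varphi_s^2$. In the coordinates $(s,t)$ we obtain
\[
\partial_t\varphi=\varphi_{ss}-n\varphi_s\int_{-\infty}^s\varphi_s^2,\qquad\ell'(t)=n\int_\R\varphi_s^2\,ds,\qquad\ell(0)=0 .
\]
The nonlinear term and its $s$-derivative are $O(\eps^3)$ in $L^1\cap L^2$. By Duhamel's formula, $\varphi_s=\eps\,\partial_se^{t\partial_s^2}\phi+O(\eps^3)$ in $L^1\cap L^2$. In particular
\begin{equation}\label{len}
\ell(t)=\frac{n\eps^2}{4\pi}\int|\hat\phi(\xi)|^2(1-e^{-2t\xi^2})\,d\xi+O(\eps^4).
\end{equation}
Put $Q=n\varphi_s/2$ and $W=e^{-iks}(b^{n/2}u-ib^{-n/2}v)$. Then \eqref{sys} becomes $W_s=Qe^{-2iks}\overline W$, with $W(-\infty)=Z_-$ and $W(\infty)=e^{-ik\ell}Z_+$. Iteration gives
\begin{align*}
e^{-ik\ell}\beta&=\hat Q(2k)+O(\eps^3),\\
e^{-ik\ell}\alpha&=1+\iint_{s>s'}Q(s)Q(s')e^{-2ik(s-s')}\,ds'ds+O(\eps^4).
\end{align*}
In these formulas we may replace $Q$ by $Q_1=(n\eps/2)\partial_se^{t\partial_s^2}\phi$. This proves \eqref{first}. If $\hat\phi$ vanishes on $[-3T,3T]$, Fourier inversion and the evenness of $|\hat Q_1|$ show that the double integral equals
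\[
\frac1{2\pi}\int\frac{|\hat Q_1(\xi)|^2}{i(\xi+2k)}\,d\xi=\frac{i\eps^2}{4\pi}\int|\hat\phi(\xi)|^2e^{-2t\xi^2}\frac{n^2k\,\xi^2}{\xi^2-4k^2}\,d\xi .
\]
Adding $ik\ell$ from \eqref{len} gives \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{switch}]
Put $c_T=e^{4T^3}$, $\kappa=\delta/(2T)$ and $\tau=\delta\kappa/(12c_T)$. Fix an integer $N\ge8/(\kappa\tau)$. Fix a continuous $\chi:\cR_T\to[0,1]$ which equals $1$ on $K$ and $0$ off $U$.\smallskip

\emph{Step 1: phases.} Let $\mathcal D$ be the set of functions
\[
\Theta=kd+\Theta_1-\Theta_0,
\]
where $d\in\R$ and $\Theta_0,\Theta_1$ are finite sums of functions \eqref{theta}. It is a real vector space, because $\theta_{c\phi}=c^2\theta_\phi$.

For fixed $k$, the functions $\Theta(\cdot,k)$ are dense in $C[0,T]$. Indeed, a signed measure $\nu$ that annihilates them has total mass zero. Since $\phi$ is arbitrary and the fraction in \eqref{theta} is positive, we then have $\int e^{-2t\xi^2}d\nu(t)=0$ for all $\xi>3T$. Hence $\nu=0$.

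By continuity and compactness, we can therefore partition $[1/T,T]$ into finitely many intervals $J$, and choose for each of them $\Theta\in\mathcal D$ with
\begin{equation}\label{approx}
|\Theta-\tfrac\pi2\chi|\le\tau\quad\text{on }[0,T]\times J .
\end{equation}

Let $\Theta_0=\sum\theta_\phi$ and $\eps^{-2}\in\mathbb N$. A \emph{delay line of phase $\Theta_0$} consists of $\eps^{-2}$ translates of each $\eps\phi$ in this sum. By Lemma \ref{exp}, the product of their transfer maps is $e^{i\Theta_0}+O(\eps)$, whatever their positions. The $p$-th powers of their $W^{j,p}$ norms add up to $O(\eps^{p-2})$. The same applies to $\Theta_1$.\smallskip

\emph{Step 2: an array for each $J$.} Choose a real Schwartz function $\psi$ such that $nk|\hat\psi(2k)|$ vanishes for positive $k\notin J$, is at most $c_T$, and equals $c_T$ on $J$ outside a set of measure $\kappa|J|$. Put
\[
c(t,k)=ink\,e^{-4k^2t}\hat\psi(2k).
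\]
Then $|c|\le c_T$ on $\cR_T$, and $|c|\ge1$ if $k\in J$ is outside that set.

Let $\eta>0$ be small. For integers $|\nu|<N$, place the profile $\eta w_\nu\psi$, with $w_\nu=1-|\nu|/N$, at the point $\nu L$ if $\nu<0$ and at $\nu L+d$ if $\nu\ge0$. Between consecutive ones put an evenly spaced delay line. Its phase is $\Theta_1$ between $\nu=-1$ and $\nu=0$, and $\Theta_0$ elsewhere. Let $\phi_J$ be the sum of all these profiles.

Choose first $\eps$ small and then $L$ large, depending on $\eta$. Then $\|\phi_J\|_{W^{j,p}}=O(\eta)$. By Lemma \ref{super}, we may multiply the individual transfer maps with an error $O(\eta^2)$. To first order in $\eta$, the $\nu$-th reflector contributes $\eta w_\nu c$ to $\beta$, multiplied by a common unimodular factor and by $e^{-2i(kx_\nu+\vartheta_\nu)}$. Here $x_\nu$ is its position and $\vartheta_\nu$ is the total phase of the delay lines to its left. Therefore
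\begin{equation}\label{array}
|\gamma_{\phi_J}|=\eta|c|\,|B|+O(\eta^2),\qquad B=\sum_{\nu<0}w_\nu z^\nu+\sigma\sum_{\nu\ge0}w_\nu z^\nu,
\end{equation}
where $z=e^{-2i(kL+\Theta_0)}$ and $\sigma=e^{-2i\Theta}$. For $z\ne1$ we have
\[
\sum_{|\nu|<N}w_\nu z^\nu=\frac{|1-z^N|^2}{N|1-z|^2},\qquad\sum_{\nu\ge0}w_\nu z^\nu=\frac1{1-z}-\frac{z(1-z^N)}{N(1-z)^2}.
\]
Hence, if $|1-z|\ge\kappa$,
\[
\Big|B-\frac{\sigma-1}{1-z}\Big|\le\frac8{N\kappa^2}\le\frac\tau\kappa .
\]
Since $\partial_k\Theta_0$ is bounded, for large $L$ and every $t\le T$ the set $\{k\in J:|1-z|<\kappa\}$ has measure at most $\kappa|J|$. For the other $k\in J$, \eqref{approx} gives $|B|\ge1/2$ on $K$ and $|B|\le3\tau/\kappa$ off $U$.\smallskip

\emph{Step 3: repetition.} Let the list $(\phi_i)$ contain $\lceil8/(\delta\eta^2)\rceil$ copies of each $\phi_J$. The sum of the $p$-th powers of the norms is $O(\eta^{p-2})$, and all reflection coefficients are $O(\eta)$. For $k\in J$, the arrays of the other intervals have $c=0$. So \eqref{array} gives, uniformly,
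\[
\Gamma=(8/\delta)|c|^2|B|^2+O(\eta).
\]
The exceptional values of $k$ have total measure at most $2\kappa T=\delta$. For the others, the main term is at least $2/\delta$ on $K$, and at most $72c_T^2\tau^2/(\delta\kappa^2)=\delta/2$ off $U$. It remains to take $\eta$ small.
\end{proof}

\section{Proof of Theorem \ref{main}}

Clearly (iii) implies (i). Assume (i). Identify $L^2(M,g_t)$ with $L^2(M,g_0)$ by multiplication with the square root of the volume density. The resulting operators $H_t$ have the common core $C_c^\infty(M)$, on which they depend continuously on $t$. So their resolvents are strongly continuous in $t$. For an orthonormal basis $(e_\nu)$, the function
\[
\Phi(t,z)=\sum_\nu2^{-\nu}\Im\langle e_\nu,(H_t-z)^{-1}e_\nu\rangle,\qquad\Im z>0,
\]
is jointly continuous. It is $\pi$ times the Poisson integral of a maximal spectral measure of $H_t$. By Fatou's theorem, (ii) holds with
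\[
F=\bigcup_{\nu\ge1}\bigcap_{j\ge\nu}\{(t,E):\Phi(t,E+i/j)\ge1/\nu\}.
\]

The rest of this section proves that (ii) implies (iii). Let $\phi\in C_b^\infty[0,\infty)$ be real, with support in $(1,\infty)$ and $\sup|\phi|<\eps_1$. The solution of \eqref{DT} starting from $dr^2+r^2e^{2\phi}g_{S^n}$ has the form $a^2dr^2+r^2b^2g_{S^n}$. On spherical harmonics of degree $l$, its Laplacian acts by
\[
\psi\longmapsto-\frac1{r^nab^n}\Big(\frac{r^nb^n}a\psi'\Big)'+\frac{l(l+n-1)}{r^2b^2}\,\psi .
\]
A Dirichlet condition at $r=1$ changes the resolvent in this sector by a rank one operator, and the part on $(0,1)$ has discrete spectrum. So the absolutely continuous part is unitarily equivalent to that of the Dirichlet problem on $[1,\infty)$. This problem is in the limit point case at infinity. Let $\varrho^\phi_{t,l}$ be its spectral measure, normalized by the solution $\psi$ with $\psi=0$ and $r^nb^n\psi'/a=1$ at $r=1$.

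We use two standard facts of Weyl theory; see \cite{We}. First, in the limit point case the spectral measure depends continuously, in the vague topology, on the coefficients under locally uniform convergence. Together with (D1) this gives:
\begin{enumerate}
\item[(W)] If $\phi_i\to\phi$ locally and the $\phi_i$ are bounded in $C_b^\infty$, then $\varrho^{\phi_i}_{t,l}\to\varrho^\phi_{t,l}$ vaguely, locally uniformly in $t$.
\end{enumerate}
For the second fact, let $\psi$ be the above solution at energy $E=k^2>0$, and put
\[
u=r^{n/2}\psi,\qquad kv=r^{n/2}b^n\psi'/a+\frac n{2r}u .
\]
Differentiation shows that $(u,v)$ solves \eqref{sys}, up to an additional coefficient matrix of size
\begin{equation}\label{err}
O\big(r^{-2}+r^{-1}(|a-1|+|b-1|)\big).
\end{equation}
If $\phi$ has compact support, then $a-1$ and $b-1$ are $O(r^{-2})$ by (D2). So
\[
Z^\phi_l(t,k)=\lim_{r\to\infty}e^{-ikr}(u-iv)
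\]
exists, and it is continuous and nowhere zero. In this case
\begin{equation}\label{dens}
d\varrho^\phi_{t,l}(E)=\frac{dE}{\pi k|Z_l^\phi(t,k)|^2}\quad\text{on }(0,\infty).
\end{equation}

\begin{Lemma}\label{place}
Let $\phi$ as above have compact support, and let $\phi_*$ be a profile. Let $\chi\in C_c^\infty((1/2,2);[0,1])$ equal $1$ near $1$, and put $\phi_R(r)=\phi(r)+\chi(r/R)\phi_*(r-R)$. Then, for each $l$,
\[
Z_l^{\phi_R}-M^R_{\phi_*}Z_l^\phi\to0\quad\text{uniformly on $\cR_T$ as }R\to\infty .
\]
\end{Lemma}

\begin{proof}
The initial metrics converge locally to the one defined by $\phi$. After recentring at $(R,0,\dots,0)$, they converge locally to $dx^2+e^{2\phi_*(x)}|dy|^2$. By (D1) the flows converge in the same way. Apply (D2) with $w=\langle x\rangle^{-2}+\langle\langle x\rangle-R\rangle^{-2}$ on $\R^m$. Dominated convergence then shows that the coefficients differ by $o(1)$ in $L^1(dr)$ from those of $\phi$ on $[1,R/2]$, and from those of $\phi_*(\cdot-R)$ on $[R/2,\infty)$. On the latter interval the integral of \eqref{err} tends to zero. Now argue as in Lemma \ref{super}.
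\end{proof}

\begin{Lemma}\label{step}
Let $\phi$ as above have compact support, and let $K,U,T,\delta,p,j$ be as in Theorem \ref{switch}. There is a compactly supported $\tilde\phi$ as above such that:
\begin{enumerate}
\item[(a)] $\tilde\phi-\phi$ is supported as far out as we wish, and $\|\tilde\phi-\phi\|_{W^{j,p}}\le\delta$;
\item[(b)] $\varrho^{\tilde\phi}_{t,l}$ is vaguely as close as we wish to $\varrho^\phi_{t,l}$, uniformly in $t,l\le T$;
\item[(c)] for all $t,l\le T$, and all $k\in[1/T,T]$ outside a set of measure at most $\delta$,
\[
|Z_l^{\tilde\phi}|\ge1/\delta\ \text{ if }(t,k)\in K,\qquad\big|\log|Z_l^{\tilde\phi}/Z_l^\phi|\big|\le\delta\ \text{ if }(t,k)\notin U .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Theorem \ref{switch} with a much smaller number $\delta'$ in place of $\delta$. Add the resulting profiles $\phi_i$ one at a time as in Lemma \ref{place}, at radii $R_1\ll R_2\ll\cdots$. Then (a) is clear, and (b) follows from (W).

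Let $Z_i$ be the amplitude after the $i$-th step. By Lemma \ref{place},
\[
\log|Z_i/Z_{i-1}|=\log|\alpha_{\phi_i}|+X_i+o(1),\qquad X_i=\log\big|1+\gamma_{\phi_i}e^{-2ikR_i}\overline{Z_{i-1}}/Z_{i-1}\big|,
\]
as $R_i\to\infty$. Since $|\gamma_{\phi_i}|\le1/2$, we have $|X_i|\le2|\gamma_{\phi_i}|$ and $|\gamma_{\phi_i}|^2/2\le\log|\alpha_{\phi_i}|\le|\gamma_{\phi_i}|^2$.

Expand the logarithm in $X_i$ in its power series, which has no constant term. The Riemann--Lebesgue lemma shows that $\int X_if\,dk\to0$ as $R_i\to\infty$, uniformly in $t\le T$, for every continuous $f$ on $\cR_T$. We apply this to $f=(X_1+\dots+X_{i-1})/(\Gamma+\delta')$. The radii can thus be chosen so that the $o(1)$ terms add up to at most $\delta'$ and
\[
\int_{1/T}^T\frac{(\sum_iX_i)^2}{\Gamma+\delta'}\,dk\le5T\qquad(t,l\le T).
\]
By Chebyshev's inequality, outside a set of measure $\delta/2$ we have
\[
\tfrac12\Gamma-Y\le\log|Z_l^{\tilde\phi}/Z_l^\phi|\le\Gamma+Y,\qquad Y=\delta'+\sqrt{10T(\Gamma+\delta')/\delta}.
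\]
The functions $|Z_l^\phi|$, $l\le T$, are bounded from below on $\cR_T$. So (c) follows if $\delta'$ is small enough.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Regard $F$ as a subset of the $(t,k)$ quadrant through $E=k^2$. Its complement is the intersection of a decreasing sequence of open sets $G_i$. Each $G_i$ has a countable, locally finite cover by open subsets, which contain compact sets that still cover $G_i$. Enumerate all these pairs as $K_j\subset U_j$, $j\ge2$. Then
\begin{itemize}
\item every point outside $F$ lies in infinitely many $K_j$;
\item every point of $F$ lies in only finitely many $U_j$.
\end{itemize}

Start with $\phi^{(1)}=0$. Obtain $\phi^{(j)}$ from $\phi^{(j-1)}$ by Lemma \ref{step}, with $T=j$, $p=2+1/j$, $\delta=\delta_j:=2^{-j}\eps'$ and the sets $K_j\cap\cR_j$, $U_j\cap\cR_j$. Here $\eps'$ is small, and the increments have disjoint supports tending to infinity. Write $\varrho^{(j)}$ for the spectral measures and $D_j(E)$ for their densities \eqref{dens}, suppressing $t$ and $l$.

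Let $\Lambda_y(E)=y^{-1}(1-|E|/y)_+$. After step $j$, use the continuity of $D_j$ to choose $0<y_j<1/(2j^2)$ with
\[
|\Lambda_{y_j}*\varrho^{(j)}(k^2)-D_j(k^2)|\le2^{-j}\qquad\big((t,k)\in\cR_j,\ l\le j\big).
\]
At every later step $i$, use (b) to ensure that $\Lambda_{y_j}*\varrho^{(i)}$ and $\Lambda_{y_j}*\varrho^{(i-1)}$ differ by at most $2^{-i}$ on this set. At each step these are finitely many requirements.

Put $\phi=\lim\phi^{(j)}$. By (a) and the Sobolev embedding, $\phi$ lies in all the stated spaces $W^{j,p}$, it is as small as we wish, and all its derivatives tend to zero. The first assertion of (iii) follows from $\sup|h_t|\le\sup|h_0|$ and from (D1), applied to translates of $h_0$. By (W), $\varrho^{(j)}\to\varrho:=\varrho^\phi_{t,l}$ vaguely.

Fix $t$ and $l$. By the Borel--Cantelli lemma, almost every $k$ belongs to only finitely many of the exceptional sets in (c). Consider such a $k$.

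If $(t,k)\in F$, then $\log|Z_l^{\phi^{(j)}}|$ converges, so $\lim D_j(k^2)>0$. Fatou's lemma gives $\varrho\ge(\liminf D_j)\,dE$. Hence the density of $\varrho$ is positive almost everywhere on $F_t$.

If $(t,k)\notin F$, then for infinitely many $j$ we have
\[
\Lambda_{y_j}*\varrho(k^2)\le\frac{\delta_j^2}{\pi k}+2^{1-j}.
\]
The left side tends to the density of $\varrho$ almost everywhere. So this density vanishes almost everywhere off $F_t$.

The absolutely continuous part in each sector is thus multiplication by $E$ on $L^2(F_t)$. Summing over the spherical harmonics gives this operator with countably infinite multiplicity. That is the restriction of $H_{g_E}$ to its spectral subspace for $F_t$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The manifold is a chain of blocks indexed by $j\ge1$. The $j$-th block has parameters $\rho=2^j$, $R=(10\rho)^6$ and a large integer $\lambda=\lambda_j$. Constants $C_j\ge1$ may depend on $j$ but not on the $\lambda$'s, while $C$ and $c$ depend on neither. We take $\lambda_j\ge\exp(jC_j)$ for each of the finitely many $C_j$ that occur.\smallskip

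\emph{Step 1: the manifold.} Let $\T=\R/\mathbb Z$. A \emph{standard tube} is the product of an interval with $\T^{m-1}$, with metric $dr^2+|dy|^2$.

Take a flat cylinder of circumference $2R$ and length $\lambda$. Pinch one boundary circle into a figure eight with equal loops, and attach two flat cylinders of circumference $R$ and length $\lambda$. The result is flat except for one cone point of angle $4\pi$. Smooth the metric in the disc of radius $\rho$ around this point by rescaling a fixed smoothing, and multiply by $\T^{m-2}$. We call the modified region the \emph{core}.

Continue each of the three legs by a \emph{taper} of length $\lambda$, with metric
\[
dr^2+f(r/\lambda)^2dy_1^2+dy_2^2+\dots+dy_{m-1}^2,
\]
which brings the circumference to $1$, and then by a standard tube of length $\lambda$. Here $f$ is independent of $\lambda$, and is the same for the two equal legs. We call the result a \emph{fork}. It has a trunk and two arms.

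The block consists of a fork and its mirror image, whose arms are joined by two tubes of length $j\lambda^2$. The second of these is standard. The first is the \emph{shear}
\[
dr^2+e^{2\phi}dy_1^2+e^{-2\phi}dy_2^2+dy_3^2+\dots+dy_{m-1}^2,\qquad\phi(r)=\omega(r/\lambda).
\]
Here $\omega$ is a fixed smooth $1$-periodic function which vanishes near the integers and satisfies $\int_0^1\omega'^2=1$. Thus $\int\phi'^2dr=j$.

Join the blocks along their trunks, and close the first trunk by a \emph{cap} $D^2\times\T^{m-2}$. This defines a complete manifold $(M,g_0)$ of bounded geometry. The longitudinal coordinates fit together to a function $r\ge0$, with $r=0$ on the cap. Let $V(r)$ be the total volume of a level set before smoothing. Outside the cap and the cores,
\begin{equation}\label{iso}
|\nabla r|=1,\qquad\Delta r=V'/V .
\end{equation}
Let $\chi$ be a cutoff with bounded derivatives which vanishes on the cap and the cores. We take $\chi=1$ outside the unit neighbourhood of these sets.\smallskip

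\emph{Step 2: the flow.} By \cite{Shi} there is a Ricci flow $(g_t)_{t\in[0,S]}$ along which the curvature and its derivatives are bounded. The metrics are uniformly equivalent, so the injectivity radius stays bounded from below.

Assign to the cap, to each core, and to each taper or shear $P$ the number $\sigma_P=1$, $1/\rho$ and $C_j/\lambda$, respectively. Then $|\nabla^i\Rm_{g_0}|\le C\sigma_P^{i+2}$ on $P$ for $i\le3$, and $g_0$ is flat elsewhere. Put
\[
w=\sup_P\sigma_Pe^{-c\,d(\cdot,P)},
\]
with $c$ larger than the exponential rate of volume growth. We claim that
\begin{equation}\label{curv}
|\nabla^i\Rm_{g_t}|\le Cw^{i+2}\qquad(i\le3).
\end{equation}
Since $\log w$ is Lipschitz, $w$ is comparable to a smooth function $\tilde w$ with $|\nabla\tilde w|+|\nabla^2\tilde w|\le C\tilde w$. If \eqref{curv} holds for smaller $i$, the evolution equation of the curvature gives
\[
(\partial_t-\Delta)|\nabla^i\Rm|^2\le C|\nabla^i\Rm|^2+Cw^{2i+4}.
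\]
The maximum principle with the barrier $Ce^{Ct}\tilde w^{2i+4}$ proves \eqref{curv}.

For every $p>1$ we conclude that
\[
\int\sup_t|\Rm_{g_t}|^pd\mu_{g_0}\le C\sum_P\sigma_P^{2p}\mu_{g_0}(P)\le C+C\sum_j\big(\rho^{2-2p}+C_j^{2p+1}\lambda^{2-2p}\big)<\infty .
\]
Moreover, \eqref{curv} and $\partial_t\Ric=\Delta\Ric+\Rm*\Rm$ give, together with the same bounds for first derivatives,
\begin{equation}\label{taylor}
g_t-g_0=O(w^2),\qquad g_t-g_0+2t\Ric_{g_0}=O(w^4).
\end{equation}

\emph{Step 3: the spectrum at $t=0$.} Let $H_0=-d^2/dr^2$ in $L^2(\R)$, and define $Ju=\chi V^{-1/2}u(r)$. By \eqref{iso},
\[
(H_{g_0}J-JH_0)u=e_0u(r)+e_1u'(r).
\]
The functions $e_0,e_1$ are $O(R^{-1/2})$ near the cores and $O(C_j\lambda^{-2})$ on the tapers. They vanish elsewhere, except near the cap. So the $L^2$ norms of $e_0,e_1$ on the slabs $\{\nu\le r<\nu+1\}$ have a finite sum, bounded by $C+C\sum_j(\rho^2R^{-1/2}+C_j/\lambda)$.

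Let $\Pi$ be the projection onto the functions whose Fourier transform is supported in $[0,b]$. Expand $\Pi u$ in its Taylor series at $\nu$. This writes the part of $(H_{g_0}J-JH_0)\Pi$ in the $\nu$-th slab as a series of rank one operators. Their norms add up to at most $C_b(\|e_0\|+\|e_1\|)$, with norms taken in $L^2$ of the slab. Hence $(H_{g_0}J-JH_0)\Pi$ is of trace class.

By Pearson's trace class theorem \cite[Theorem XI.7]{RS}, the strong limit of $e^{isH_{g_0}}J\Pi e^{-isH_0}$ as $s\to+\infty$ therefore exists. It is isometric on the range of $\Pi$. Indeed, these waves travel to $r=+\infty$, and $J^*J$ is multiplication by a bounded function that differs from $1$ by an integrable function on $(0,\infty)$. Since $b$ is arbitrary, $\sac(H_{g_0})=[0,\infty)$.\smallskip

\emph{Step 4: amplitudes at $t>0$.} Suppose that $\sac(H_{g_t})$ meets $(0,1)$. Lemma \ref{out} provides a set $\Omega\subset[k_0,1]$ of positive measure, with $k_0>0$, and for $k\in\Omega$ solutions $\psi_k$ of $(\Delta_{g_t}+k^2)\psi_k=0$ outside a compact set. Their outward flux is $k\Phi(k)$, where $\Phi$ is positive and bounded. By elliptic estimates in bounded geometry,
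\begin{equation}\label{bes}
\int_\Omega|\nabla^i\psi_k(x)|^2dk\le C\qquad(i\le2)
\end{equation}
for all $x$ far out. Below, $o(1)$ refers to $j\to\infty$. It is meant in $L^2(\Omega)$ for expressions linear in $\psi_k$, and in $L^1(\Omega)$ for quadratic ones.

Let $N_0,N_1,N_2$ be the middle cross sections of the three standard tubes in the first fork of the $j$-th block. Here $N_0$ lies in the trunk and $N_1$ leads to the shear. Let $N_0',N_1',N_2'$ be their mirror images. For each of these tori $N$, define $z(N)=(z^+,z^-)\in\mathbb C^2$ by
\[
\int_N\psi_k=z^+e^{ikr}+z^-e^{-ikr},\qquad\int_N\partial_r\psi_k=ik(z^+e^{ikr}-z^-e^{-ikr}).
\]
These vectors are bounded in $L^2(\Omega)$ by \eqref{bes}.

Within distance $\lambda/4$ of $N$, the metric $g_t$ differs from the flat one by $O(e^{-c\lambda/4})$ in $C^1$. On functions with mean zero on each cross section of an infinite standard tube, $-\Delta-k^2\ge4\pi^2-1$, and the inverse decays exponentially in $r$. Apply this inverse to the mean zero part of $\psi_k$, cut off at distance $\lambda/4$ from $N$. By \eqref{bes}, that part is $o(1)$ on $N$. The flux through $N$ is therefore $k\,q(z,z)+o(1)$, where
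\[
q(z,\zeta)=\overline{z^+}\zeta^+-\overline{z^-}\zeta^- .
\]

Consider the functions $u_\pm=\chi V^{-1/2}e^{\pm ikr}$ on the region bounded by $N_0,N_1,N_2$. By \eqref{iso} and the first estimate in \eqref{taylor},
\[
\int\sup_k|(\Delta_{g_t}+k^2)u_\pm|\,d\mu_{g_t}\le C\rho^2R^{-1/2}+C_j/\lambda\to0 .
\]
We have $V=1$ at $N_0$ and $V=2$ at $N_1,N_2$. So Green's formula and \eqref{bes} give
\begin{equation}\label{fork}
\sqrt2\,z(N_0)=z(N_1)+z(N_2)+o(1).
\end{equation}
The same holds for the primed tori.

On the shear, the eigenvalues of $\Ric_{g_0}$ in the directions $r,y_1,y_2$ are $-2\phi'^2,-\phi'',\phi''$, and the others vanish. By the second estimate in \eqref{taylor}, $g_t$ there equals
\[
(1+2t\phi'^2)^2dr^2+e^{2\phi+2t\phi''}dy_1^2+e^{-2\phi-2t\phi''}dy_2^2+dy_3^2+\cdots
\]
up to $O(C_j\lambda^{-4})$ in $C^1$. The cross sections of this metric have volume $1$. With $s=r+2t\int^r\phi'^2$ we therefore get
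\[
(\Delta_{g_t}+k^2)e^{\pm iks}=O(C_j\lambda^{-4})
\]
between $N_1$ and $N_1'$, a region of volume $O(j\lambda^2)$. The same holds in the other arm with $s=r$. Green's formula yields
\begin{equation}\label{arm}
z^\pm(N_1')=e^{\pm2ijtk}z^\pm(N_1)+o(1),\qquad z(N_2')=z(N_2)+o(1).
\end{equation}

\emph{Step 5: the contradiction.} Put $x=z(N_1)$ and $y=z(N_2)$. The flux through $N_0$ and the flux through $N_1\cup N_2$ both equal $k\Phi$. By \eqref{fork}, $q(x+y,x+y)/2$ and $q(x,x)+q(y,y)$ are thus both $\Phi+o(1)$. Hence
\[
2\Re q(x,y)=\Phi+o(1).
\]
The second fork gives the same identity for $z(N_1')$ and $z(N_2')$. With $\vartheta=2jtk$ and \eqref{arm}, that identity reads
\[
\Phi=\Phi\cos\vartheta+2\sin\vartheta\,\Im\big(\overline{x^+}y^++\overline{x^-}y^-\big)+o(1).
\]
Consequently, for each $\eps>0$,
\[
\int_\Omega\Phi\,\frac{1-\cos\vartheta}{|\sin\vartheta|+\eps}\,dk\le\int_\Omega(|x|^2+|y|^2)\,dk+o(1)\le C+o(1),
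\]
with $C$ independent of $\eps$. Since $t>0$, letting $j\to\infty$ gives
\[
\int_\Omega\Phi\,dk\cdot\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos\vartheta}{|\sin\vartheta|+\eps}\,d\vartheta\le C .
\]
The second factor tends to infinity as $\eps\to0$, which contradicts $\Phi>0$. So $\sac(H_{g_t})$ misses $(0,1)$. Having no isolated points, it also misses $[0,1)$.\qed

\appendix
\section{Outgoing solutions}

\begin{Lemma}\label{out}
Let $(M,g)$ be complete, and let its heat kernel satisfy $\sup_xP_2(x,x)<\infty$. Suppose that $\sac(H_g)$ meets $(0,1)$. Then there are a compact set $K$, a set $\Omega\subset(0,1)$ of positive measure, and a measurable family $(\psi_E)_{E\in\Omega}$ of smooth functions with $(\Delta+E)\psi_E=0$ outside $K$, such that
\[
\sup_x\int_\Omega|\psi_E(x)|^2dE<\infty,\qquad0<\Im\int_{\partial D}\overline{\psi_E}\,\partial_\nu\psi_E\le\frac14
\]
for every smooth compact domain $D$ containing $K$.
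\end{Lemma}

\begin{proof}
Write $H=H_g$ and $P_s=e^{-sH}$. Choose $f\in C_c^\infty(M)$ whose spectral measure has a nonzero absolutely continuous part in $(0,1)$, and let $K$ be its support. Put $G(z)=\langle f,(H-z)^{-1}f\rangle$. Then $G(E+i0)$ exists and has positive imaginary part on a set $\Omega\subset(0,1)$ of positive measure. Let $L=H-if\langle f,\cdot\rangle$. For $\Im z>0$ put
\[
\psi_z=(L-z)^{-1}f=c(z)(H-z)^{-1}f,\qquad c=(1-iG)^{-1}.
\]
Note that $|c|\le(1+\Im G)^{-1}$.

For $u\in\operatorname{Dom}H$ and $s\ge0$ we have $\partial_s\|e^{isL^*}u\|^2=-2|\langle u,e^{-isL}f\rangle|^2$. Integration, Plancherel's theorem and density give
\[
\int_\R|\langle u,\psi_{E+iy}\rangle|^2dE\le\pi\|u\|^2\qquad(y>0,\ u\in L^2).
\]
Take $u=P_1(x,\cdot)$. Then $z\mapsto P_1\psi_z(x)$ lies in the Hardy space of the upper half plane, with squared norm at most $\pi P_2(x,x)$. In particular $P_1\psi_z$ has boundary values in $L^2_{\rm loc}(M)$ for almost every $E$.

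By the spectral theorem,
\[
\psi_z=e^zP_1\psi_z+c(z)\int_0^1e^{sz}P_sf\,ds,
\]
and the last term is uniformly bounded for $\Re z\le1$. So $\psi_E=\psi_{E+i0}$ exists for almost every $E\in\Omega$. It solves $(-\Delta-E)\psi_E=c(E+i0)f$, and the convergence is locally smooth by elliptic regularity. Fatou's lemma gives the integral bound. Finally, Green's formula shows that the flux equals $|c|^2\Im G$, evaluated at $E+i0$, and this number lies in $(0,1/4]$.
\end{proof}

\end{document}
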